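# A short proof of the Mathew–Naumann–Noel nilpotence criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathew, Naumann and Noel characterised $\mathcal F$-nilpotent $G$-spectra by the nilpotence of Euler classes, and by a horizontal vanishing line. We prove their theorem by a cycle of three short implications, using only the skeleta of $E\mathcal F$. The main step is a Nakayama argument, which also shows that a single vanishing row is enough. We then deduce their induction theorem, $F$-isomorphism theorem and end formula without spectral sequences.

## 1. Introduction

Let $G$ be a finite group. Let $\mathcal F$ be a family, that is, a nonempty set of subgroups closed under subconjugation. A genuine $G$-spectrum is *$\mathcal F$-nilpotent* if it lies in the thick $\otimes$-ideal generated by the $G/H_+$ with $H\in\mathcal F$.

Write $\mathcal O$ for the category of orbits $G/H$ with $H\in\mathcal F$. Write $\tilde\rho_K$ for the reduced real regular representation of $K$, and $e_V\colon S^0\to S^V$ for the Euler class of a representation $V$. The main theorem of [MNN19] is the following.

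**Theorem A.** *For a $G$-spectrum $M$ the following are equivalent.*

1. *$M$ is $\mathcal F$-nilpotent.*
2. *For every subgroup $K\notin\mathcal F$ there is an $n$ such that $e_{n\tilde\rho_K}\wedge \operatorname{Res}^G_KM$ is null.*
3. *The map $M\to\operatorname{holim}_{\mathcal O^{op}}F(G/H_+,M)$ is an equivalence, and there is an $n\ge0$ such that, for every $G$-spectrum $X$, the homotopy limit spectral sequence*
$$E_2^{s,t}={\lim_{\mathcal O^{op}}}^{s}\,\pi_t^HF(X,M)\Longrightarrow M_G^{s-t}(X)$$
*has $E_{n+1}^{s,*}=0$ for all $s>n$.*

Its three general consequences, Theorems B, C and D of [MNN19], are stated and proved in §§4–6. The computations for particular spectra in [MNN19] are not revisited.

### The known proofs

The proof of (1)⇔(3) in [MNN19] has four ingredients:

- a comparison of the spectral sequences coming from different models of $E\mathcal F$;
- the identification of the Tot tower of a cobar construction in terms of the Adams tower [MNN17, Prop. 2.14];
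- the characterisation of nilpotent objects by their Adams towers [MNN17, §4];
- the equivalence between vanishing lines and quickly converging towers [M15, Prop. 3.12], which builds on [HPS].

The equivalence (1)⇔(2) is proved separately, using a reduction to the family of proper subgroups from [MNN17, §6].

Theorems B and C are then deduced from the torsion of higher limits and colimits, and from the multiplicative structure of the spectral sequence. Theorem D requires a further resolution and a further spectral sequence. The later accounts [M18] and [W] follow or quote this approach, and I know of no other proof of Theorem A.

### What is new

We prove (1)⇒(3)⇒(2)⇒(1) in §3 without using any of the results just listed. There is one tower, and there are no algebra objects, cobar constructions or convergence theorems. The simplification comes from two arguments that I have not found in the literature.

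- **A Nakayama argument** (§3, Step 2). A vanishing row gives an equation $a(1-u)=0$, where $u$ is null on every $H\in\mathcal F$. Completeness of $M$ then forces $a=0$.
- **A lifting polynomial** (§5). The class $u^{q-1}w-(q-1)u^q$ extends over one more skeleton than $u$ does. This replaces both the higher limits and the multiplicative spectral sequence.

The proofs also give slightly more than [MNN19]. In (3), one row of $E_\infty$ for one test spectrum suffices (Corollary 1). The end formula holds for finite-dimensional complexes, not only finite ones.

The other ideas are known. Step 1 is the ghost lemma (see [C] and [HPS]). Step 3 uses the retraction off a unit sphere from [MNN19]. The Burnside ring arguments follow the methods of Dress [D] and tom Dieck [tD]. Lemma 2(a) is a cellular form of an argument of Quillen [Q].

## 2. Set-up

We work in the homotopy category of $G$-spectra, with morphisms $[-,-]^G$. Only the following foundations are used for Theorem A.

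- Restriction to $H\le G$ is exact and preserves $\wedge$ and $F$. Its left adjoint $G_+\wedge_H-$ is exact and satisfies the projection formula. The Wirthmüller isomorphism gives $[X,G/H_+\wedge Y]^G\cong[X,Y]^H$ naturally. Representation spheres are invertible. See [LMS].
- The Whitehead and cellular approximation theorems hold for $G$-CW complexes [May, Ch. I]. The unit sphere $S(V)$ of a representation is a finite $G$-CW complex [I].

**The tower.** Let $Z=E\mathcal F=\operatorname{hocolim}_{\mathcal O}G/H$, formed by the bar construction. It has isotropy in $\mathcal F$, and $Z^H$ is contractible for $H\in\mathcal F$. Its skeleta $Z_s$ are finite, with $Z_0=\coprod_{H\in\mathcal F}G/H$ and $Z_s=\emptyset$ for $s<0$.

Let $C$ be the mapping cone of $Z_+\to S^0$. Its $s$-skeleton $C_s$ is the mapping cone of $(Z_{s-1})_+\to S^0$. In particular $C_0=S^0$. For $H\in\mathcal F$,
$$C\text{ is }H\text{-contractible, and each inclusion }C_s\to C_{s+1}\text{ is }H\text{-null}.\tag{2.1}$$
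Indeed, $C^L$ is contractible for all $L\le H$, so $C$ has a based $H$-contraction. Restrict it to $C_s$ and make the homotopy cellular.

Put $T_sM=F(C_s,M)$. This gives a tower $\cdots\to T_1M\to T_0M=M$ and compatible triangles
$$T_{s+1}M\to M\to F((Z_s)_+,M)\to\Sigma T_{s+1}M.\tag{2.2}$$
The homotopy limit in (3) is $F(Z_+,M)$. Call $M$ *complete* if $M\to F(Z_+,M)$ is an equivalence, that is, if $F(C,M)\simeq0$.

**The spectral sequence.** For a $G$-spectrum $X$ put
$$A=M_G^*(X),\qquad A^s=M_G^*(X\wedge (Z_s)_+),\qquad \operatorname{Fil}^s=\ker(A\to A^{s-1}).$$
By (2.2), for $s\ge 0$ the group $\operatorname{Fil}^s$ consists of the classes that lift to $T_sM$.

The spectral sequence in (3) is by definition that of the tower $\{F((Z_s)_+,M)\}$. Its $E_1$-term is the standard complex computing $\lim^s$ [BK, Ch. XI], a fact we shall not need. Put $A_r^s=\operatorname{im}(A^{s+r-1}\to A^s)$. The derived exact couple defining $E_r$ consists of the exact sequences
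$$A_r^{s-r+1}\to A_r^{s-r}\to E_r^{s,*}\to A_r^s\to A_r^{s-1}.\tag{2.3}$$

## 3. Proof of Theorem A

### Step 1: (1) implies (3)

Say that $M$ has property $(P_n)$ if it is complete and $T_{s+n}M\to T_sM$ is null for every $s\ge0$.

For $H\in\mathcal F$ and any $Y$, the spectrum $G/H_+\wedge Y$ has $(P_1)$. This follows from (2.1) and the Yoneda lemma, because
$$[X,F(W,G/H_+\wedge Y)]^G\cong[X\wedge W,Y]^H$$
naturally in $X$ and $W$.

Property $(P_n)$ passes to shifts, finite sums and retracts. Suppose $M'\to M\to M''$ is a triangle in which $M'$ has $(P_k)$ and $M''$ has $(P_l)$. Then $M$ is complete. The map $T_{s+k+l}M\to T_{s+k}M$ becomes null in $T_{s+k}M''$. It therefore lifts to $T_{s+k}M'$, and so becomes null in $T_sM$. Thus $M$ has $(P_{k+l})$.

The spectra $G/H_+\wedge Y$ generate the $\mathcal F$-nilpotent spectra as a thick subcategory. Hence every $\mathcal F$-nilpotent $M$ has $(P_n)$ for some $n$.

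By (2.2), the obstruction to lifting a class of $A^{s+n}$ to $A$ is a map into a shift of $T_{s+n+1}M$. By $(P_n)$ it becomes null in $T_{s+1}M$. So the image of the class in $A^s$ does lift to $A$. Therefore, for all $s$,
$$A^s_{n+1}=\operatorname{im}(A\to A^s)\cong A/\operatorname{Fil}^{s+1}.\tag{3.1}$$
The maps between these groups are onto, so (2.3) gives $E_{n+1}^{s,*}\cong\operatorname{Fil}^s/\operatorname{Fil}^{s+1}$. Since $T_nM\to M$ is null, we also have
$$\operatorname{Fil}^n=0.\tag{3.2}$$
So the spectral sequence converges strongly, and $E_{n+1}^{s,*}=0$ for $s\ge n$.

### Step 2: (3) implies (2)

We use only that $M$ is complete and that one row $E_r^{m,*}$ vanishes for $X=T_mM$. Under (3), take $r=m=n+1$.

By (2.3), the map $A_r^m\to A_r^{m-1}$ is injective. Since $A_r^m$ contains the image of $A$, this gives $\operatorname{Fil}^m=\operatorname{Fil}^{m+1}$.

The tower map $a\colon T_mM\to M$ lies in $\operatorname{Fil}^m$, so it lifts to $T_{m+1}M$. That is, if $j\colon T_{m+1}M\to T_mM$ is the tower map, there is a map $g\colon T_mM\to T_{m+1}M$ with
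$$a\circ(1-jg)=0.$$
Hence $a$ factors through the cofibre $Q$ of $1-jg$.

By (2.1), $j$ is null on every $H\in\mathcal F$. So $Q$ is $H$-contractible for these $H$, and $Z_+\wedge Q\simeq0$ by induction over the cells of $Z$. Completeness gives $[Q,M]^G\cong[Z_+\wedge Q,M]^G=0$. Thus $a=0$.

Now let $K\notin\mathcal F$ and $V=m\tilde\rho_K$. As a $K$-complex, $C_m$ is built from $S^0$ by attaching cells $K/L\times D^i$ with $1\le i\le m$ and $L\in\mathcal F$. Each such $L$ is a proper subgroup of $K$, so $(S^V)^L$ is a sphere of dimension $m([K:L]-1)\ge m$. Hence $\pi_{i-1}((S^V)^L)=0$, and $e_V$ extends over $C_m$.

It follows that $F(e_V,M)\colon S^{-V}\wedge M\to M$ factors through $\operatorname{Res}^G_Ka=0$. Its adjoint $e_V\wedge M\colon M\to S^V\wedge M$ is therefore null.

### Step 3: (2) implies (1)

We show by induction on $|K|$ that $G/K_+\wedge M$ is $\mathcal F$-nilpotent. The case $K=G$ is (1).

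For $K\in\mathcal F$ this holds by definition. Otherwise choose $V=n\tilde\rho_K$ with $e_V\wedge M$ null. The cofibre sequence $S(V)_+\to S^0\to S^V$ makes $M$ a retract of $S(V)_+\wedge M$ as a $K$-spectrum. Inducing up, $G/K_+\wedge M$ is a retract of $(G\times_KS(V))_+\wedge M$.

Since $V^K=0$, the last spectrum is a finite extension of shifts of spectra $G/L_+\wedge M$ with $L$ a proper subgroup of $K$. These are $\mathcal F$-nilpotent by induction. This completes the proof of Theorem A. ∎

**Corollary 1.** *Let $M$ be complete and $m\ge0$. Suppose that, for $X=T_mM$, we have $E_r^{m,*}=0$ for some $r\le\infty$. Then $M$ is $\mathcal F$-nilpotent, and $E_{m+1}^{s,*}=0$ for all $s\ge m$ and all $X$.*

*Proof.* The hypothesis implies $E_\infty^{m,*}=0$. For $r>m$, (2.3) identifies $E_r^{m,*}$ with $\ker(A_r^m\to A^{m-1})$. The intersection of these groups is $E_\infty^{m,*}$, and it contains $\operatorname{Fil}^m/\operatorname{Fil}^{m+1}$. So $\operatorname{Fil}^m=\operatorname{Fil}^{m+1}$, and Step 2 gives $a=0$.

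By (2.2), $M$ is then a retract of $F((Z_{m-1})_+,M)$. This spectrum is built in $m$ layers, each a finite sum of shifts of spectra $G/H_+\wedge M$ with $H\in\mathcal F$. So $M$ is $\mathcal F$-nilpotent and has $(P_m)$, and Step 1 applies. ∎

## 4. Artin induction

From now on we also use the Mackey functor structure on equivariant homology and cohomology, and the ring map from the Burnside ring $\Omega(G)$ to $[S^0,S^0]^G$. This map commutes with restriction, and $[G/H]$ acts as $\operatorname{tr}_H^G\operatorname{res}^G_H$. See [LMS, Ch. V].

The matrix of marks $|(G/H)^L|$, indexed by the conjugacy classes in $\mathcal F$, is triangular with diagonal entries $|N_GH/H|$. Marks determine virtual $L$-sets. So Cramer's rule gives integers $a_H$, and a positive integer $N$ dividing a power of $|G|$, such that
$$b=\sum_{H\in\mathcal F}a_H[G/H]\quad\text{restricts to }N\in\Omega(L)\text{ for every }L\in\mathcal F.\tag{4.1}$$

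**Theorem B.** *Let $M$ be $\mathcal F$-nilpotent and $X$ a $G$-spectrum. Let $\mu(G/H)$ denote either $M_H^*(X)$ or $M^H_*(X)$. Then both maps*
$$\operatorname{colim}_{\mathcal O}\mu\xrightarrow{\ \operatorname{Ind}\ }\mu(G/G)\xrightarrow{\ \operatorname{Res}\ }\lim_{\mathcal O^{op}}\mu$$
*are isomorphisms after inverting any $N$ as in (4.1), and hence after inverting $|G|$. The cokernel of $\operatorname{Res}$ is killed by $N$, and its kernel by a power of $N$.*

*Proof.* Define $\tau\colon\lim\mu\to\operatorname{colim}\mu$ by $\tau(y)=\sum a_H[y_H]$. We claim that
$$\operatorname{Ind}\circ\,\tau\circ\operatorname{Res}=b,\qquad \operatorname{Res}\circ\operatorname{Ind}\circ\,\tau=N,\qquad \tau\circ\operatorname{Res}\circ\operatorname{Ind}=N.$$
The first identity is immediate. For the others, let $H,L\in\mathcal F$, and let $p_1,p_2$ be the projections from $G/H\times G/L$. All orbits of this product have isotropy in $\mathcal F$. So for $y\in\lim\mu$ and $z\in\mu(G/L)$, the Mackey formula gives
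$$\operatorname{res}_L\operatorname{tr}_Hy_H=p_{2*}p_1^*y_H=p_{2*}p_2^*y_L=[G/H]\cdot y_L,$$
$$[\operatorname{res}_H\operatorname{tr}_Lz]=[p_{1*}p_2^*z]=[p_{2*}p_2^*z]=\big[[G/H]\cdot z\big].$$
Multiplying by $a_H$, summing, and using (4.1) proves the claim.

The element $N-b$ acts as zero on $G/H_+\wedge Y$ for $H\in\mathcal F$. By the extension argument of Step 1, some power $(N-b)^k$ acts as zero on $M$. So all three composites are invertible once $N$ is inverted, and hence so are $\operatorname{Ind}$ and $\operatorname{Res}$.

The second identity shows that $N$ kills the cokernel of $\operatorname{Res}$. If $\operatorname{Res}x=0$, then $bx=0$, so $N^kx=(N-b)^kx=0$. ∎

## 5. The $F$-isomorphism theorem

A ring map $\phi$ is a *uniform $\mathcal N$-isomorphism* if there are $k,l\ge1$ such that $x^k=0$ for all $x\in\ker\phi$, and $y^l\in\operatorname{im}\phi$ for all $y$ in the target. It is a *uniform $F_p$-isomorphism* if $l$ can be taken to be a power of $p$.

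**Theorem C.** *Let $R$ be an $\mathcal F$-nilpotent, homotopy commutative $G$-ring spectrum, and let $X$ be a $G$-space. Then*
$$\operatorname{Res}\colon R_G^*(X)\to\lim_{\mathcal O^{op}}R_H^*(X)$$
*is a uniform $\mathcal N$-isomorphism. Its localisation at any prime $p$ is a uniform $F_p$-isomorphism.*

Call a class *even* if it is a sum of classes of even degree.

**Lemma 2.** *Let $h$ be the cohomology theory of a homotopy commutative $G$-ring spectrum. Let $W$ be a $G$-CW complex with skeleta $W_s$.*

*(a) A product of $k$ classes of $h(W)$ that vanish on $W_0$ vanishes on $W_{k-1}$.*

*(b) Let $q\ge2$, and let $y\in h(W_0)$ be an even class that extends to $W_1$. Suppose that $qy^i$ extends to $W$ for every $i\ge1$. Then $y^{q^{s-1}}$ extends to $W_s$ for every $s\ge1$.*

*Proof.* Note that every map from an orbit to $W_s$ deforms into $W_0$.

(a) If $x$ vanishes on $W_{s-1}$, then $x|_{W_s}$ comes from
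$$h(W_s,W_{s-1})=\prod_{s\text{-cells}} h(G/H\times D^s,\,G/H\times S^{s-1}).$$
A class $x'$ vanishing on $W_0$ pulls back to zero on each $G/H\times D^s$, so it annihilates this module. Hence $xx'$ vanishes on $W_s$. Now induct.

(b) We induct on $s$. Choose even classes $u\in h(W_s)$ extending $y^{q^{s-1}}$ and $w\in h(W)$ extending $qy^{q^{s-1}}$. Put
$$u'=u^{q-1}w-(q-1)u^q\in h(W_s).$$
On $W_0$ this equals $y^{q^s}$. We show that it extends to $W_{s+1}$.

Let $f\colon G/H\times S^s\to W_s$ be the attaching map of a cell. Write $h(G/H\times S^s)=h(G/H)\oplus I$, where $I$ is the ideal of classes vanishing at the base point of $S^s$. Then $I^2=0$, because $S^s$ is a suspension.

Write $f^*u=c+\varepsilon$ in this decomposition. The class $f^*w$ has no component in $I$, because $w$ is defined on the cell. Also $w$ agrees with $qu$ on every orbit of $W_s$. So $f^*w=qc$, and
$$f^*u'=\big(c^{q-1}+(q-1)c^{q-2}\varepsilon\big)\,qc-(q-1)\big(c^q+qc^{q-1}\varepsilon\big)=c^q.$$
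This class extends over $G/H\times D^{s+1}$. By Mayer–Vietoris, $u'$ extends to $W_{s+1}$. ∎

*Proof of Theorem C.* By Step 1, $R$ has $(P_n)$ for some $n\ge1$. Apply Lemma 2 to $W=Z$ and $h(-)=R_G^*(X\times-)$.

By (a), a product of $n$ elements of $\ker\operatorname{Res}$ lies in $\operatorname{Fil}^n$, which is zero by (3.2). The kernel therefore remains nilpotent after localisation.

Let $y$ be an even element of the limit. It is a class in $h(Z_0)$, and the compatibility of its components says that it extends to $Z_1$. Choose $q\ge2$ and $t\ge1$ with $N\mid qt$. By Theorem B, every $q(ty)^i$ comes from $h(\mathrm{pt})$. By (b), $(ty)^{q^{n-1}}$ extends to $Z_n$. By (3.1) with $s=0$, it lies in the image of $\operatorname{Res}$.

For the integral statement take $t=1$. For the $p$-local statement take $q$ a power of $p$ and $t$ prime to $p$. In both cases we obtain a uniform exponent $l$ for even classes.

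It remains to pass from even classes to all classes. Replace $l$ by a multiple, still a power of $p$ in the local case, so that $N\mid l$ in $\mathbb Z$ or $\mathbb Z_{(p)}$. If $c$ is even and $\varepsilon^2=0$, then $(c+\varepsilon)^l=c^l+lc^{l-1}\varepsilon$ lies in the image.

Now write any $y$ as $y_0+y_1$ with $y_0$ even and $y_1$ odd, so that $2y_1^2=0$. Then $y^2=(y_0^2+y_1^2)+2y_0y_1$ has the form $c+\varepsilon$. After localising at an odd prime, $y$ itself has this form. So the exponent $2l$ works integrally and at $p=2$, and $l$ works at odd $p$. ∎

## 6. The end formula

For a $G$-spectrum $M$ and a $G$-CW complex $X$, put
$$B=\int_{\mathcal O^{op}}(M^H)^*(X^H).$$
An element of $B$ is a conjugation-invariant family of classes $y_H\in M_H^*(X^H)$, for $H\in\mathcal F$, such that $y_H$ and $y_L$ agree in $M_L^*(X^H)$ whenever $L\le H$. Restriction defines $\phi\colon M_G^*(X)\to B$.

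The next theorem is proved in [MNN19] for finite $X$, and extends results of [Q] and [HKR].

**Theorem D.** *Let $M$ be $\mathcal F$-nilpotent, and let $X$ have finite dimension $d$.*

1. *The kernel and cokernel of $\phi$ are killed by a power of $|G|$.*
2. *If $M$ is a homotopy commutative ring spectrum, then $\phi$ is a uniform $\mathcal N$-isomorphism, and each $\phi_{(p)}$ is a uniform $F_p$-isomorphism.*

*Proof of (1).* Call an $H$-equivariant class *primitive* if it restricts to zero on every proper subgroup of $H$. Apply (4.1) to the group $H$ and its proper subgroups, obtaining $b_H$ and $N_H$. For $H=1$ take $b_H=0$ and $N_H=1$. Put $\theta=(N_H-b_H)^{d+1}$ and $c=N_H^{d+1}$.

Multiplication by $\theta$ takes every class to a primitive class, and it acts as $c$ on primitive classes. It also kills $M_H^*(X,X^H)$, because the relative cells have proper isotropy and lie in at most $d+1$ dimensions. The long exact sequence of the pair now gives two facts.

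- (i) A primitive class in $M_H^*(X)$ that vanishes on $X^H$ is killed by $c$.
- (ii) If $y\in M_H^*(X^H)$ is primitive, then $c^2y$ has a primitive extension to $X$. To see this, extend $\theta y$ and multiply by $\theta$.

List representatives $H_1,H_2,\dots$ of the conjugacy classes in $\mathcal F$ by nondecreasing order.

Suppose $\phi(x)=0$. Applying (i) to $H_1,H_2,\dots$ in turn shows that a fixed power of $|G|$ multiplies $x$ into $\ker\operatorname{Res}$. Theorem B then gives the assertion about the kernel.

For the cokernel, suppose $y\in B$ vanishes at $H_j$ for all $j<i$, and put $H=H_i$. Then $y_H$ is primitive. By (ii), choose a primitive $v\in M_H^*(X)$ extending $c^2y_H$.

By the double coset formula, $\operatorname{tr}_H^Gv$ restricts to zero on $H_j$ for $j<i$. On $H$ it restricts to the sum of the conjugates of $v$ under $N_GH/H$. Since $y_H$ is invariant under conjugation, the element
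$$|N_GH/H|\,c^2\,y-\phi(\operatorname{tr}_H^Gv)$$
vanishes at $H_j$ for all $j\le i$. Running through the list shows that a fixed power of $|G|$ kills the cokernel.

*Proof of (2).* Let $N$ now denote a positive integer killing $\operatorname{coker}\phi$. Let $M$ have $(P_n)$ with $n\ge1$. Take $h=M_G^*$ and $W=X\times Z$.

A map $G/H\to W$ has $H\in\mathcal F$ and determines a point of $X^H$. For $y\in B$, we may evaluate $y_H$ at that point. This is homotopy invariant and compatible with maps of orbits. It therefore defines a ring map $\lambda\colon B\to h(W_0)$ whose values extend to $W_1$. The class $\lambda\phi(x)$ is the pullback of $x$.

By Lemma 2(a), a product of $d+n$ elements of $\ker\phi$ vanishes on $W_{d+n-1}\supseteq X\times Z_{n-1}$. So it is zero by (3.2).

Let $y\in B$ be even, and choose $q,t$ as in the proof of Theorem C. Put $y'=(ty)^{q^{d+n-1}}$. By Lemma 2(b), $\lambda(y')$ extends to $W_{d+n}\supseteq X\times Z_n$. By (3.1), there is an even $x\in h(X)$ with $\lambda\phi(x)=\lambda(y')$.

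Put $z=y'-\phi(x)$. Each $z_H$ vanishes on the vertices of $X^H$. So $z^{d+1}=0$, by Lemma 2(a) applied to $X^H$.

If $k$ is a multiple of $N\cdot d!$, then $N$ divides $\binom ki=\frac ki\binom{k-1}{i-1}$ for $1\le i\le d$. Hence
$$(y')^k=(\phi(x)+z)^k\in\phi(x^k)+NB\subseteq\operatorname{im}\phi.$$
After localising at $p$, a sufficiently large power of $p$ serves as $k$. This gives uniform exponents for even classes. The passage to all classes is the same as in Theorem C. ∎
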